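\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\rk}{rk}

\title[Unique rectification in all $d$-complete posets]{Unique rectification in all $d$-complete posets and the $K$-theory of Kac-Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

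\begin{document}

\begin{abstract}
R.~Ilango, O.~Pechenik and M.~Zlatin (2018) conjectured that minimally-labeled increasing tableaux are unique rectification targets in every $d$-complete poset, and proved this for posets assembled from minuscule ones. They also conjectured that the resulting tableau counts are the $\Lambda$-minuscule structure constants in the $K$-theory of Kac-Moody flag varieties. We prove both conjectures. The proofs are uniform, using neither the classification of $d$-complete posets nor machine computation. The main tool is an ideal of functions on a Schubert cell, attached to a tableau by integration over a torus, which is unchanged by $K$-theoretic jeu de taquin.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of M.-P.~Sch\"utzenberger \cite{Sch77}, jeu de taquin has been a basic tool for multiplying Schubert classes. It was designed for the cohomology of Grassmannians, and it has since been adapted both to other homogeneous spaces and to $K$-theory. In this paper we show that the two adaptations can be made together, for all $\Lambda$-minuscule classes on Kac-Moody flag varieties.

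Let $G$ be a complex Kac-Moody group, always assumed symmetrizable, with opposite Borel subgroups $B_\pm$ and Weyl group $W$. A dominant integral weight $\Lambda$ determines a parabolic subgroup $P\supseteq B_+$ and a (thick) flag variety $X=G/P$. The closures $X_w$ of the $B_-$-orbits are indexed by the set $W^P$ of shortest coset representatives, and the {\bf $K$-theoretic structure constants} are the integers in the expansion
\[
[\cO_{X_u}]\cdot[\cO_{X_v}]=\sum_{w\in W^P}K_{u,v}^w\,[\cO_{X_w}].
\]
Their signs alternate with degree \cite{BK17}. An element $m\in W^P$ is {\bf $\Lambda$-minuscule} if it has a reduced word $s_{i_\ell}\cdots s_{i_1}$ with $s_{i_r}\cdots s_{i_1}\Lambda=\Lambda-\alpha_{i_1}-\dots-\alpha_{i_r}$ for all $r$. The Bruhat interval below such an $m$ in $W^P$ is the lattice of order ideals of a poset $\cP_m$, and the posets arising in this way are R.~Proctor's {\bf $d$-complete posets} \cite{Pro99a,Pro99b,Ste01}.

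In cohomology, H.~Thomas and A.~Yong \cite{TY09a} gave a jeu de taquin rule for minuscule varieties. P.-E.~Chaput and N.~Perrin \cite{CP12} extended it to those $\Lambda$-minuscule elements that are \emph{slant-finite-dimensional}. For $K$-theory, Thomas and Yong \cite{TY09b} introduced a jeu de taquin for \emph{increasing tableaux}. Here one tableau can have several rectifications, so a counting rule requires \emph{unique rectification targets} (see Section~\ref{sec:tableaux}). Following work on the classical types \cite{TY09b,BR12,CTY14}, A.~Buch and M.~Samuel \cite{BS16} proved that the minimally-labeled tableaux $M_\lambda$ are such targets in every minuscule poset, and obtained a rule for all minuscule varieties.

R.~Ilango, O.~Pechenik and M.~Zlatin \cite[Theorem~1.2]{IPZ18} proved that $M_\lambda$ remains a unique rectification target in the $d$-complete posets that are iterated slant sums of minuscule posets, and in their order ideals. To our knowledge this is the most general earlier result. It leaves out most of Proctor's fifteen families of irreducible $d$-complete posets. Our first theorem removes the restriction, proving \cite[Conjectures~1.1 and~6.3]{IPZ18}.

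\begin{theorem}\label{thm:URT}
For every $d$-complete poset $\cP$ and every order ideal $\lambda\subseteq\cP$, the tableau $M_\lambda$ is a unique rectification target.
\end{theorem}

Our second theorem is the Littlewood-Richardson rule proposed in \cite[Conjecture~1.3]{IPZ18}, which was left open there even for slant sums of minuscule posets.

\begin{theorem}\label{thm:LR}
Let $m\in W^P$ be $\Lambda$-minuscule, and let $u,v,w\le m$ in $W^P$ correspond to the order ideals $\lambda,\mu,\nu\subseteq\cP_m$. Then $(-1)^{|\nu|-|\lambda|-|\mu|}K_{u,v}^w$ is the number of increasing tableaux of shape $\nu/\lambda$ that rectify to $M_\mu$.
\end{theorem}

Theorem~\ref{thm:URT} comes from an invariant of arbitrary tableaux. Let $\rk(x)$ be the largest size of a chain with top element $x$. A tableau $U$ of straight shape is {\bf tight} at $x$ if $x$ lies in its shape and $U(x)=\rk(x)$.

\begin{theorem}\label{thm:tight}
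In a $d$-complete poset, all rectifications of a given increasing tableau are tight at the same elements.
\end{theorem}

When $|\nu|=|\lambda|+|\mu|$, Theorem~\ref{thm:LR} is a positive rule for all the $\Lambda$-minuscule structure constants in cohomology, with no slant-finite-dimensionality hypothesis. The rule conjectured in \cite{CP12} for these numbers uses a standard target in place of $M_\mu$; we do not prove that the two counts agree in the cases left open there. We also do not address the separate ``bottom tree'' conjecture \cite[Conjecture~5.4]{IPZ18}.

The method is as follows. The Schubert cell of $\cP$ has a coordinate $a_x$ for each $x\in\cP$. For a large real number $q$, we construct hyperplane sections $D_j$ that are close to $\prod_x(a_x-q^{2j-\rk x})$. A tableau $T$ selects the factor indexed by $x$ in $D_{T(x)}$, and so defines a residue integral. Slides do not change the annihilator of this integral. The $D_j$ are in special position, and this makes the annihilator detect tightness. The same integrals then give inequalities for the structure constants, which a global count forces to be equalities.

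Several ideas here have precedents. K.~Purbhoo \cite{Pur10} realized ordinary jeu de taquin by moving Schubert conditions placed at widely separated scales; see \cite{GL17} for a link between that picture and $K$-theory. Our $D_j$ are modeled on the cyclically consecutive Pl\"ucker coordinates that define positroid varieties \cite{KLS13}, and our annihilator plays the part of the Hecke permutation in \cite{BS16}. The coordinates $a_x$ are reciprocals of G.~Lusztig's \cite{Lus94}, and the commutation argument in Section~\ref{sec:URT} is the one underlying geometric crystals \cite{BeK00}.

Section~\ref{sec:tableaux} recalls the combinatorics of slides, and Section~\ref{sec:cells} sets up coordinates on the Schubert cell. Section~\ref{sec:integrals} defines the annihilator and proves its invariance. Theorems~\ref{thm:tight} and~\ref{thm:URT} are proved in Section~\ref{sec:URT}, and Theorem~\ref{thm:LR} in Section~\ref{sec:K}.

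\section{Increasing tableaux, slides, and rectifications}\label{sec:tableaux}

Posets are finite but need not be connected. We write $x\lessdot y$ when $y$ covers $x$, and $[n]=\{1,\dots,n\}$. The letters $\kappa,\lambda,\mu,\nu,\sigma,\tau$ always denote order ideals. For $\lambda\subseteq\nu$, an {\bf increasing tableau} of shape $\nu/\lambda$ is a strictly order-preserving map $T\colon\nu\setminus\lambda\to\mathbb Z_{>0}$; we regard $\lambda$ and $\nu$ as part of the data. All our tableaux are increasing. The shape is {\bf straight} if $\lambda=\emptyset$. The {\bf minimally-labeled tableau} $M_\nu$ is the restriction of $\rk$ to $\nu$.

\begin{definition}[\cite{TY09b}]\label{def:slide}
Let $T$ have shape $\nu/\lambda$ and labels in $[n]$, put $T_j=T^{-1}(j)$, and let $\gamma$ be a set of maximal elements of $\lambda$. Place dots on $Z_1=\gamma$. For $j=1,\dots,n$ in turn, let $T_j^\circ$ be the set of elements of $T_j$ that cover an element of $Z_j$, and let $Z_j^\circ$ be the set of elements of $Z_j$ that are covered by an element of $T_j$. Swap these labels and dots:
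\[
T'_j=(T_j\setminus T_j^\circ)\cup Z_j^\circ,\qquad Z_{j+1}=(Z_j\setminus Z_j^\circ)\cup T_j^\circ .
\]
The {\bf slide} $\mathsf{Slide}_\gamma(T)$ is the tableau $T'$ of shape $(\nu\setminus Z_{n+1})/(\lambda\setminus\gamma)$ with label $j$ on $T'_j$.
\end{definition}

Just before the $j$th swap, the filling is strictly increasing if each dot is read as $j-\frac12$. It follows that the swap is reversible: $Z_j^\circ$ consists of the elements of $T'_j$ covered by an element of $Z_{j+1}$, and $T_j^\circ$ consists of the elements of $Z_{j+1}$ covering an element of $T'_j$.

A {\bf rectification} of $T$ is a tableau of straight shape obtained from $T$ by slides. A tableau $U$ of straight shape is a {\bf unique rectification target} if no tableau that rectifies to $U$ has any other rectification. Write $T_{\le k}$ and $T_{>k}$ for the parts of $T$ with labels $\le k$ and $>k$. By Definition~\ref{def:slide}, if $U$ is obtained from $T$ by slides, then $U_{\le k}$ and $U_{>k}$ are obtained by slides from $T_{\le k}$ and $T_{>k}$. A tableau $U$ of straight shape with all labels greater than $k$ is {\bf $k$-tight} at $x$ if $x$ lies in its shape and $U(x)=k+\rk x$.

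We will also need {\bf infusion}. Let $S$ have shape $\sigma$ and let $T$ have shape $\nu/\sigma$. Slide $T$ into the sets $S^{-1}(j)$ in decreasing order of $j$, each time writing $j$ in the final positions of the dots. This yields a rectification $U$ of $T$, of some shape $\tau$, and a tableau $S'$ of shape $\nu/\tau$. In any poset, the map $(S,T)\mapsto(U,S')$ is an involution \cite[\S3]{TY09b}, \cite[\S3]{BS16}.

\section{$d$-complete posets and Schubert cells}\label{sec:cells}

Fix a $d$-complete poset $\cP$ with $N\geq1$ elements. We use $d$-completeness only through the following description \cite{Pro99b,Ste01}; see \cite[\S2]{NO19} for a summary, with the order reversed. There are a simply-laced Kac-Moody group $G$ whose Dynkin diagram is a forest, a dominant weight $\Lambda$, and a {\bf coloring} $c$ of $\cP$ by nodes of the diagram, with these properties.
\begin{itemize}
\item Elements with equal or adjacent colors are comparable. If $x\lessdot y$, then $c(x)$ and $c(y)$ are adjacent.
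\item If $x_1,\dots,x_r$ is a linear extension of $\kappa$, then $w_\kappa=s_{c(x_r)}\cdots s_{c(x_1)}$ is a reduced word and $w_\kappa\Lambda=\Lambda-\sum_{x\in\kappa}\alpha_{c(x)}$.
\item The map $\kappa\mapsto w_\kappa$ is an isomorphism from the lattice of order ideals onto the Bruhat interval below $w_\cP$ in $W^P$.
\end{itemize}
(For disconnected $\cP$, take the product over the components.) Each order ideal of $\cP$ inherits these properties, with the same $G$ and $\Lambda$.

\begin{lemma}\label{lem:cover}
Let $x\lessdot y$ and $\lambda=\{z:z<y\}\setminus\{x\}$. Then $s_{c(y)}$ fixes $w_\lambda\Lambda$, and $\rk y=\rk x+1$. Moreover, whenever $z$ is minimal in $\cP\setminus\kappa$, the root $\beta_z=w_\kappa^{-1}\alpha_{c(z)}$ has height $\rk z$.
\end{lemma}
\begin{proof}
The root $\beta_z$ does not depend on $\kappa$, since the reflections for elements incomparable to $z$ fix $\alpha_{c(z)}$. It is simple if $z$ is minimal in $\cP$. Put $i=c(x)$ and $i'=c(y)$. Then
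\[
\langle w_\lambda\Lambda,\alpha_{i'}^\vee\rangle=\langle w_{\lambda\cup x}\Lambda+\alpha_i,\alpha_{i'}^\vee\rangle=1-1=0 .
\]
Hence $s_{i'}w_\lambda=w_\lambda s_\beta$, where $\beta=w_\lambda^{-1}\alpha_{i'}$ and $s_\beta$ fixes $\Lambda$. As $w_\lambda\in W^P$, the length of this element is $\ell(w_\lambda)+\ell(s_\beta)$. So $\ell(s_\beta)=1$ and $s_{i'}w_\lambda>w_\lambda$, which means that $\beta$ is a simple root. Finally $\beta_y=w_\lambda^{-1}(\alpha_i+\alpha_{i'})=\beta_x+\beta$. Thus the height rises by one along every cover, and the remaining assertions follow.
\end{proof}

Since a forest is bipartite, the parity of $\rk x$ depends only on $c(x)$. We call it the {\bf parity} of that color.

Let $e_i,f_i$ be the Chevalley generators, and put $E_i(t)=\exp(te_i)$ and $F_i(t)=\exp(tf_i)$. For a suitable lift $\dot s_i$ of $s_i$, we have the $\mathrm{SL}_2$ identities
\begin{align}
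F_i(1/a)&=E_i(a)\,\dot s_i\,\alpha_i^\vee(1/a)\,E_i(a),\label{eq:sl2a}\\
E_i(t)F_i(s)&=F_i\big(\tfrac{s}{1+st}\big)\,\alpha_i^\vee(1+st)\,E_i\big(\tfrac{t}{1+st}\big).\label{eq:sl2b}
\end{align}
Let $v_\emptyset$ be a highest weight vector of the irreducible module $L(\Lambda)$, and let $v_\kappa=f_{c(x_r)}\cdots f_{c(x_1)}v_\emptyset$, an extremal vector of weight $w_\kappa\Lambda$. Then $e_iv_\kappa=v_{\kappa\setminus x}$ if $\kappa$ has a maximal element $x$ of color $i$, and $e_iv_\kappa=0$ otherwise. So $\VV_\kappa=\operatorname{span}\{v_\sigma:\sigma\subseteq\kappa\}$ is the $B_+$-module generated by $v_\kappa$. The {\bf Schubert cell} $C_\kappa=B_+[v_\kappa]\cong\CC^{|\kappa|}$ has closure $Y_\kappa\subseteq\mathbb P(\VV_\kappa)$.

If $\langle w_\kappa\Lambda,\alpha_i^\vee\rangle\le0$, then $Y_\kappa$ and $\VV_\kappa$ are stable under $F_i(t)$. An order ideal is determined by its weight, so in this case
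\begin{equation}\label{eq:add}
F_i(t)v_\sigma=\begin{cases}v_\sigma+t\,v_{\sigma\cup x}&\text{if $\kappa\setminus\sigma$ has a minimal element $x$ of color $i$,}\\ v_\sigma&\text{otherwise}\end{cases}
\end{equation}
for all $\sigma\subseteq\kappa$.

Write $C,Y,\VV$ for $C_\cP,Y_\cP,\VV_\cP$. The cell $C$ is the part of $Y$ where the coefficient of $v_\cP$ is nonzero. Let $p_\sigma$ be the coefficient of $v_\sigma$ divided by that of $v_\cP$. These functions generate the coordinate ring $A$ of $C$. For $a\in(\CC^\times)^\cP$ and any linear extension $x_1,\dots,x_N$ of $\cP$, set
\[
v(a)=F_{c(x_N)}(1/a_{x_N})\cdots F_{c(x_1)}(1/a_{x_1})\,v_\emptyset .
\]
This does not depend on the linear extension. For $S\subseteq\cP$, write $a^S=\prod_{x\in S}a_x$.

\begin{lemma}\label{lem:coords}\leavevmode
\begin{enumerate}
\item The map $a\mapsto[v(a)]$ is an open embedding into $C$, and the form $\Omega=\bigwedge_x a_x^{\rk x-1}\,da_x$ extends to a nowhere vanishing regular form on $C$.
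\item The function $p_\sigma$ is the sum of $a^{\cP\setminus\sigma}$ and of monomials $a^{\cP\setminus\iota(\sigma)}$, where each $\iota\colon\sigma\to\cP$ is an injection, other than the inclusion, with $\iota(x)\ge x$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add one element at a time. Let $x$ be minimal in $\cP\setminus\kappa$, of color $i$. The map $(b,\pi)\mapsto E_i(b)\dot s_i\pi$ is an isomorphism $\CC\times C_\kappa\to C_{\kappa\cup x}$. By \eqref{eq:sl2a}, the point $F_i(1/a_x)\pi$ corresponds to $(a_x,\alpha_i^\vee(1/a_x)E_i(a_x)\pi)$. This gives the open embedding. A volume form on $C_\kappa$ is preserved by $E_i(a_x)$, and the maximal torus scales it by the character $\rho-w_\kappa\rho$. So $\alpha_i^\vee(1/a_x)$ scales it by $a_x^{\langle w_\kappa\rho,\alpha_i^\vee\rangle-1}$, which is $a_x^{\rk x-1}$ by Lemma~\ref{lem:cover}.

For (2), expand $v(a)$ by \eqref{eq:add}. The factor indexed by $y$ can only add an element $x\le y$; when it does, put $\iota(x)=y$.
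\end{proof}

\begin{example}
Let $\cP$ be the diamond $x\lessdot y,y'\lessdot z$. Then $Y=\mathrm{Gr}_2(\CC^4)$, $p_\emptyset=a_xa_ya_{y'}a_z$, and $p_{\{x\}}=a_ya_{y'}a_z+a_xa_ya_{y'}$. Compare the excited diagrams of \cite{NO19}.
\end{example}

\section{An invariant of jeu de taquin}\label{sec:integrals}

Fix $n\ge1$. For each integer $r\in[-N,2n]$ and each color $i$ of the same parity as $r$, take a parameter $t_{i,r}\in\CC$. Define
\[
g_r=\prod_iE_i(t_{i,r}),\qquad u_r=g_rg_{r-1}\cdots g_{-N},\qquad D_j=p_\emptyset\circ u_{2j-1}\in A\quad(j\in[n]).
\]
The factors of $g_r$ commute. By the formula for $e_iv_\sigma$,
\begin{equation}\label{eq:remove}
g_rv_\sigma=\sum_S\Big(\prod_{x\in S}t_{c(x),r}\Big)v_{\sigma\setminus S},
\end{equation}
where $S$ runs over the sets of maximal elements of $\sigma$ whose ranks have the parity of $r$. Note that each $p_\sigma\circ u_r$ is a linear combination of the $p_\tau$.

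In this section and the next, $q$ is a sufficiently large real number and
\begin{equation}\label{eq:t}
|t_{i,r}+q^r|<q^{r-1}\quad\text{for all }i,r.
\end{equation}
We write $\varphi\approx\varphi'$ if $\varphi/\varphi'\to1$ as $q\to\infty$, uniformly in $t$ and on the set under discussion. Put $\varepsilon=1/(10N)$ and $b_{x,j}=a_x/q^{2j-\rk x}$. Call $a$ {\bf separated} if $|a_y|\ge q^{1/7}|a_x|$ whenever $x\lessdot y$.

\begin{lemma}\label{lem:approx}
On separated points, $p_\sigma\approx a^{\cP\setminus\sigma}$. For each $j$, on separated points with $|b_{x,j}-1|\ge\varepsilon$ for all $x$,
\[
D_j\approx\prod_{x\in\cP}\big(a_x-q^{2j-\rk x}\big).
\]
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:coords}(2). By \eqref{eq:remove}, the coefficient of $p_\sigma$ in $D_j$ is the sum of $\prod_{x\in\sigma}t_{c(x),r(x)}$ over the strictly order-reversing maps $r\colon\sigma\to[-N,2j-1]$ with $r(x)\equiv\rk x\pmod2$. The pointwise largest such map is $r(x)=2j-\rk x$, so this coefficient is $\approx\prod_{x\in\sigma}(-q^{2j-\rk x})$.

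Expand the displayed product as a sum over subsets $S\subseteq\cP$ of the terms $a^{\cP\setminus S}\prod_{x\in S}(-q^{2j-\rk x})$. The terms indexed by order ideals match the terms of $D_j$ up to $\approx$. Any other $S$ contains some $y$ and omits some $x\lessdot y$. Exchanging $y$ for $x$ multiplies the modulus of its term by at least $q$. So the difference between $D_j$ and the product is $o(1)$ times the largest term. Since $|b_{x,j}-1|\ge\frac\varepsilon2\max(1,|b_{x,j}|)$, the modulus of the product is at least $(\varepsilon/2)^N$ times that of the largest term.
\end{proof}

\begin{definition}
A {\bf height function} is a map $h\colon\cP\to\frac1{12}\mathbb Z\cap[-N,n+N+1]$ with $h(y)-h(x)>\frac12$ whenever $x\lessdot y$. An element $x$ is {\bf pinned} if $h(x)\in[n]$. The components of $\mathbb R\setminus[n]$ are called {\bf gaps}. The torus $\Gamma_h\subset C$ is the product of the counterclockwise circles
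\[
|b_{x,h(x)}-1|=\varepsilon\quad(x\text{ pinned}),\qquad |a_x|=q^{2h(x)-\rk x}\quad(x\text{ not pinned}).
\]
\end{definition}

All the estimates of Lemma~\ref{lem:approx} hold on $\Gamma_h$. Let $\widehat A$ be obtained from $A$ by inverting every $p_\sigma$. For $\varphi\in\widehat A$, put
\[
I_h(\varphi)=\int_{\Gamma_h}\frac{\varphi\,\Omega}{D_1\cdots D_n}.
\]
Lemma~\ref{lem:approx} and Cauchy's theorem give two rules.
\begin{enumerate}
\item[(C.1)] If, for every $x$, the values $h(x)$ and $h'(x)$ are equal or lie in the same gap, then $I_h=I_{h'}$.
\item[(C.2)] Suppose the height functions $h^-,h,h^+$ differ only at $x$, that $h(x)=j\in[n]$, and that $h^-(x)$ and $h^+(x)$ lie in the gaps just below and just above $j$. Then $I_{h^+}=I_{h^-}+I_h$.
\end{enumerate}
For (C.1), interpolate linearly between $h$ and $h'$. For (C.2), fix the other coordinates; the three circles in the $a_x$-plane bound a region free of poles.

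For $\kappa\subseteq\nu$, let $A(\kappa,\nu)$ be obtained from $A$ by inverting those $p_\sigma$ with $\sigma\subseteq\kappa$ or $\sigma\supseteq\nu$. The next lemma is what allows a label to leave its position.

\begin{lemma}\label{lem:vanish}
Suppose $x\lessdot y$ both lie in $\nu\setminus\kappa$, and $h(x),h(y)$ lie in the same gap. Then $I_h$ vanishes on $A(\kappa,\nu)$.
\end{lemma}
\begin{proof}
Let $C'\subseteq C$ be the complement of the zeros of all $D_j$ and of all $p_\sigma$ such that $\sigma$ contains both or neither of $x,y$. The integrands are holomorphic forms of top degree on $C'$, hence closed. It suffices to show that $\Gamma_h$ is null-homologous in $C'$.

Let $\lambda$ be as in Lemma~\ref{lem:cover}, and put $i=c(x)$, $i'=c(y)$. Choose a linear extension that lists $\lambda$, then $x$, then $y$. Thus $v(a)=\mathbf F\,F_{i'}(1/a_y)F_i(1/a_x)v'$, where $[v']\in Y_\lambda$ and $\mathbf F$ is the product of the remaining factors. For $0\le s\le1$, put
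\[
v^s(a)=\mathbf F\,F_{i'}(1/a_y)\,F_i(1/a_x)\,F_{i'}(-s/a_y)\,v' .
\]
By Lemma~\ref{lem:cover}, the new factor preserves $Y_\lambda$, so $[v^s(a)]\in Y$. In the expansion by \eqref{eq:add}, this factor only adds elements of $\lambda$, and these lie strictly below $y$. Hence for $a\in\Gamma_h$ the coefficient of $v_\sigma$ in $v^s(a)$ is still $\approx1/a^\sigma$. The estimates of Lemma~\ref{lem:approx} therefore hold at $[v^s(a)]$, and we have a homotopy within $C'$.

Replace the coordinates $a_x,a_y$ by $\zeta=1/a_x$ and $\eta=1/(a_xa_y)$. On $\Gamma_h$, these run independently over circles centered at $0$. By the Serre relations,
\[
v^1(a)=\mathbf F\exp\big(\zeta f_i+\eta\,[f_{i'},f_i]\big)v',
\]
which is a polynomial in $\zeta$. Let $\zeta$ range over the disc bounded by its circle, keeping $\eta$ and the other coordinates on their circles. The vector stays in the cone over $Y$, as this cone is closed.

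We check that the resulting solid torus lies in $C'$. If $\sigma$ contains both or neither of $x,y$, then $1/a^\sigma$ is independent of $\zeta$. The product of $D_j$ with the coefficient of $v_\cP$ is a linear form, and on the boundary it is $\approx\prod_z(1-1/b_{z,j})$. Because $h(x)$ and $h(y)$ lie on the same side of $j$, the factors for $x$ and $y$ together are $\approx1$ or $\approx$ a constant multiple of $\eta$. So each linear form that must not vanish is, on the boundary circle, $\approx$ a nonzero quantity independent of $\zeta$. By the maximum principle the same holds on the disc.
\end{proof}

Fix $f\in A$. For a ring $R$ with $A\subseteq R\subseteq\widehat A$, say that $h$ is {\bf null on $R$} if $I_h(f\varphi)=0$ for all $\varphi\in R$.

\begin{lemma}\label{lem:null}\leavevmode
\begin{enumerate}
\item If $h$ is null on $R$, and $|p_\sigma\varphi-1|\le\frac12$ on $\Gamma_h$ for some $\varphi\in R$, then $h$ is null on $R[p_\sigma^{-1}]$.
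\item Let $h^-,h,h^+$ and $x$ be as in \textup{(C.2)}, with $x$ minimal in $\cP\setminus\kappa$. If $p_{\kappa\cup x}/p_\kappa\in R$ and $h^-$ is null on $R$, then so are $h$ and $h^+$. If $p_\kappa/p_{\kappa\cup x}\in R$ and $h^+$ is null on $R$, then so are $h$ and $h^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the series $p_\sigma^{-1}=\varphi\sum_{k\geq0}(1-p_\sigma\varphi)^k$ converges uniformly on $\Gamma_h$.

For the first part of (2), put $\xi=q^{2j-\rk x}p_{\kappa\cup x}/p_\kappa\approx1/b_{x,j}$. Then $|\xi-1|\le\frac14$ on $\Gamma_h$ and $|\xi|\le\frac14$ on $\Gamma_{h^+}$. By Runge's theorem, there are polynomials $Q_k$ tending uniformly to $1$ on the first of these discs and to $0$ on the second. For $\varphi\in R$, rule (C.2) gives $I_h(f\varphi\,Q_k(\xi))=I_{h^+}(f\varphi\,Q_k(\xi))$. In the limit, $I_h(f\varphi)=0$. Then $I_{h^+}(f\varphi)=0$ by (C.2). For the second part, use $1/\xi$ and exchange $h^-$ with $h^+$.
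\end{proof}

\begin{definition}
For a tableau $T$ of shape $\nu/\lambda$ with labels in $[n]$, define the height function
\[
h_T(x)=\begin{cases}\rk x-N-1,&x\in\lambda;\\ T(x),&x\in\nu\setminus\lambda;\\ \rk x+n+1,&x\notin\nu.\end{cases}
\]
The {\bf annihilator} of $T$ is the ideal $\fa(T)=\{f\in A: I_{h_T}(f\widehat A)=0\}$.
\end{definition}

\begin{theorem}\label{thm:invariance}
If $T'=\mathsf{Slide}_\gamma(T)$, then $\fa(T')=\fa(T)$.
\end{theorem}
\begin{proof}
Use the notation of Definition~\ref{def:slide}, with $T_{n+1}^\circ=\emptyset$, and let $\nu'/\lambda'$ be the shape of $T'$. First let $f\in\fa(T)$. For $1\le j\le n+1$, put $\kappa_j=\lambda'\cup T'_1\cup\dots\cup T'_{j-1}$, so that
\[
\nu=\kappa_j\sqcup Z_j\sqcup T_j\sqcup\dots\sqcup T_n .
\]
Let $h_j$ be the height function equal to $h_{T'}$ on $\kappa_j$, to $j-\frac13$ on $Z_j$, to $j+\frac13$ on $T_j^\circ$, and to $h_T$ elsewhere. We show by induction that $h_j$ is null on $A(\kappa_j,\nu)$.

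\begin{claim*}
Let $h$ be a height function that is at most $j-1$ on $\kappa_j$, equals $j-\frac23$ on $Z_j$, and equals $h_T$ elsewhere. Suppose $h$ is null on $A(\kappa,\nu)$, where $\kappa\subseteq\kappa_j$. Then it remains so after we raise $T_j^\circ$ to $j+\frac13$ and $Z_j$ to $j-\frac13$.
\end{claim*}

To prove the claim, treat the elements $y\in T_j^\circ$ one at a time. Apply (C.2) with $h^-(y)=j-\frac1{12}$ and $h^+(y)=j+\frac13$. These are height functions, since elements covered by $y$ have height at most $j-\frac23$ and elements covering $y$ have height at least $j+1$. As $y$ covers an element of $Z_j$, Lemma~\ref{lem:vanish} shows that $I_{h^-}$ vanishes on $A(\kappa,\nu)$. So $h^+$ is null. When all of $T_j^\circ$ has been raised, raise $Z_j$ by (C.1).

For the base case, start from $h_T$, raise $\gamma$ to height $\frac13$ by (C.1), and apply the claim with $j=1$. Now suppose that $h_j$ is null on $R=A(\kappa_j,\nu)$, with $j\le n$. Every $x\in Z_j$ is minimal in $\cP\setminus\kappa_j$, and $p_{\kappa_j\cup x}/p_{\kappa_j}\in R$. The following steps preserve nullity on $R$.

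\smallskip\noindent
{\sf (Step 1):} Raise each $x\in Z_j\setminus Z_j^\circ$ to $j+\frac13$, using Lemma~\ref{lem:null}(2) with the heights $j-\frac13,\ j,\ j+\frac13$. This is allowed because the elements covering $x$ have height at least $j+1$.

\smallskip\noindent
{\sf (Step 2):} All of $Z_{j+1}$ now has height $j+\frac13$. Apply the claim for $j+1$, with $\kappa=\kappa_j$.

\smallskip\noindent
{\sf (Step 3):} Pin each $x\in Z_j^\circ$ at $j$, using Lemma~\ref{lem:null}(2) with the heights $j-\frac13,\ j,\ j+\frac1{12}$. This is allowed because the elements covering $x$ now have height at least $j+\frac23$.

\smallskip
We have reached $h_{j+1}$, which is therefore null on $R$. If $\sigma\subseteq\kappa_{j+1}$, then every element of $\sigma\setminus\kappa_j$ is pinned at $j$. So a constant multiple of $p_\sigma/p_{\sigma\cap\kappa_j}$ is $\approx\prod_{x\in\sigma\setminus\kappa_j}b_{x,j}^{-1}$, which is within $\frac19$ of $1$ by the choice of $\varepsilon$. By Lemma~\ref{lem:null}(1), $h_{j+1}$ is null on $A(\kappa_{j+1},\nu)$. This completes the induction.

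Since $\kappa_{n+1}=\nu'$, rule (C.1) shows that $h_{T'}$ is null on $A(\nu',\nu)$. For any $\sigma$, the set $\tau=\nu\setminus(\sigma\cap Z_{n+1})$ is an order ideal, and $p_\sigma p_\tau\approx p_{\sigma\cap\nu'}\,p_{\sigma\cup\nu}$. The right side is a unit of $A(\nu',\nu)$. By Lemma~\ref{lem:null}(1), $h_{T'}$ is null on $\widehat A$. Thus $\fa(T)\subseteq\fa(T')$.

The reverse inclusion is the mirror image of this argument. The swaps are reversible, and (C.1), (C.2) and Lemmas~\ref{lem:vanish} and~\ref{lem:null} are symmetric under exchanging up and down. Explicitly, let $f\in\fa(T')$, and put $\nu_j=\lambda\cup T_1\cup\dots\cup T_j$ and $Z_0^\circ=\emptyset$. For $j=n,\dots,0$, take the height function equal to $h_T$ outside $\nu_j$, to $j+\frac13$ on $Z_{j+1}$, to $j-\frac13$ on $Z_j^\circ$, and to $h_{T'}$ elsewhere. The same steps, with lowering in place of raising, show that it is null on $A(\lambda',\nu_j)$. Here Lemma~\ref{lem:null}(2) is applied with $p_{\nu_j\setminus x}/p_{\nu_j}$, and Lemma~\ref{lem:null}(1) with $p_\sigma/p_{\sigma\cup\nu_j}$. At the end $h_T$ is null on $A(\lambda',\lambda)$, and we pass to $\widehat A$ as in the previous paragraph.
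\end{proof}

\section{Tight elements and unique rectification}\label{sec:URT}

We now read tightness from the annihilator. For $x\in\cP$ and $k\ge0$ with $k+\rk x\le n$, let $\fb_{x,k}\subseteq A$ be the ideal generated by the functions $p_\sigma\circ u_{2k+\rk x}$ with $x\notin\sigma$.

\begin{proposition}\label{prop:tight}
Let $U$ have straight shape and labels in $\{k+1,\dots,n\}$. If $U$ is $k$-tight at $x$, then $\fb_{x,k}\subseteq\fa(U)$.
\end{proposition}
\begin{proof}
The tableau $U$ is $k$-tight at every $z\le x$. For such $z$ put $r_z=2k+\rk z$, so that on $\Gamma_{h_U}$ the coordinate $a_z$ runs over a circle centered at $q^{r_z}$. Let $\mathbb D$ be obtained from $\Gamma_{h_U}$ by filling in these circles. Its points are separated.

Let $L^z\subseteq L(\Lambda)$ be the sum of the weight spaces of weights $\Lambda-\sum_i n_i\alpha_i$ with $n_{c(z)}\ge\#\{y\le z:c(y)=c(z)\}$. Then $v_\sigma\in L^z$ if and only if $z\in\sigma$. The space $L^z$ is stable under the maximal torus and every $F_i(t)$. It is also stable under $E_i(t)$ and $\dot s_i$ for $i\ne c(z)$.

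\begin{claim*}
For each $z\le x$ there is a function $\psi_z$ of the coordinates $a_y$ with $y>z$, holomorphic near $\mathbb D$ and with $\psi_z\approx q^{r_z}$, such that the following holds. If $a\in\mathbb D$ and $a_y=\psi_y$ for all $y\le z$, then $u_{r_z}v(a)\in L^z$ and $D_{k+\rk z}(a)=0$.
\end{claim*}

To prove the claim, let $i=c(z)$. Write $v(a)=\mathbf F\,F_i(1/a_z)v'$, where $\mathbf F$ is the product of the factors indexed by $y>z$, and $v'$ is a combination of the $v_\sigma$ with $z\notin\sigma$. The parameters in $\mathbf F$ are $O(q^{-r_z-1})$, and those in $u_{r_z}$ are $O(q^{r_z})$. We commute the two products past each other, using \eqref{eq:sl2b} and the fact that $E_j(t)$ commutes with $F_{j'}(s)$ for $j\ne j'$. Every factor $1+st$ that arises is $\approx1$. We obtain $u_{r_z}\mathbf F=b_-u'$, where $b_-$ is a product of torus elements and elements $F_j(s)$, and $u'$ is the product $u_{r_z}$ with new parameters $t'_{j,r}\approx t_{j,r}$. These parameters depend only on $t$ and the $a_y$ with $y>z$. Define
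\[
\psi_z=-\sum_{r\le r_z}t'_{i,r}\approx q^{r_z}.
\]
Then $u'=E_i(-\psi_z)u''$, where $u''$ lies in the unipotent radical of the $i$th minimal parabolic subgroup. This radical is normalized by $F_i(1/a_z)$. If $a_z=\psi_z$, then \eqref{eq:sl2a} gives $u'F_i(1/a_z)\in\dot s_iB_+$, and so
\[
u_{r_z}v(a)=b_-\dot s_iv'',
\]
where $v''$ is again a combination of the $v_\sigma$ with $z\notin\sigma$.

Let $y\lessdot z$. By induction on rank, $u_{r_z-1}v(a)\in L^y$. Each of $g_{r_z}$, $b_-$ and $\dot s_i$ preserves $L^y$, so $v''\in L^y$. Hence $z$ is minimal in $\cP\setminus\sigma$ for every $v_\sigma$ occurring in $v''$, and $\dot s_iv_\sigma=\pm v_{\sigma\cup z}$. This proves $u_{r_z}v(a)\in L^z$. Finally, $u_{2(k+\rk z)-1}$ has $\rk z-1$ more factors $g_r$ than $u_{r_z}$. By \eqref{eq:remove} each factor removes an antichain, so together they cannot empty an order ideal containing $z$. Thus $D_{k+\rk z}(a)=0$, and the claim is proved.

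\smallskip
Let $S_r=\{z\le x:\rk z=r\}$. Let $\mathbb D_r\subseteq\mathbb D$ be the set where $a_z=\psi_z$ for all $z\in S_1\cup\dots\cup S_{r-1}$; it is parametrized by the remaining coordinates. For $z\in S_r$, the function $\psi_z$ does not involve the coordinates in $S_1\cup\dots\cup S_r$. By the claim, $D_{k+r}$ vanishes on $\mathbb D_r$ wherever $a_z=\psi_z$. So on $\mathbb D_r$ we have
\[
D_{k+r}=\widetilde D_r\prod_{z\in S_r}(a_z-\psi_z),
\]
with $\widetilde D_r$ holomorphic in the coordinates that range over discs. When the coordinates in $S_r$ lie on their circles, Lemma~\ref{lem:approx} gives $\widetilde D_r\approx\prod_{y\notin S_r}(a_y-q^{2(k+r)-\rk y})$. This product has no zero on $\mathbb D$. By the maximum principle applied to the ratio, $\widetilde D_r$ has no zero on $\mathbb D_r$.

Now let $f\in\fb_{x,k}$ and $\varphi\in\widehat A$. Compute $I_{h_U}(f\varphi)$ by integrating over the coordinates in $S_1$, then $S_2$, and so on. At stage $r$, the only poles inside the circles come from the factors $a_z-\psi_z$ with $z\in S_r$. So Cauchy's formula sets $a_z=\psi_z$ for these $z$. After stage $\rk x$, the function $f$ is evaluated only at points with $u_{r_x}v(a)\in L^x$, where it vanishes.
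\end{proof}

\begin{proposition}\label{prop:nonzero}
If $U$ has straight shape $\sigma$ and labels in $[n]$, then $p_\sigma\circ u_n\notin\fa(U)$.
\end{proposition}
\begin{proof}
Put $f=p_\sigma\circ u_n$. By \eqref{eq:remove}, $f=p_\sigma+\sum_{\tau\supsetneq\sigma}O(q^{n|\tau\setminus\sigma|})\,p_\tau$. On $\Gamma_{h_U}$ we have $|a_y|>q^{2n}$ for $y\notin\sigma$, so $f\approx p_\sigma$. Each factor $a_x-q^{2j-\rk x}$ with $j\ne h_U(x)$ is $\approx a_x$ or $\approx$ a constant. Also, each $a_x$ is $\approx$ a ratio $p_\kappa/p_{\kappa\cup x}$. By Lemma~\ref{lem:approx}, there is therefore a $\varphi\in\widehat A$ with
\[
\frac{f\varphi\,\Omega}{D_1\cdots D_n}\approx\bigwedge_{x\in\sigma}\frac{db_{x,U(x)}}{b_{x,U(x)}-1}\wedge\bigwedge_{x\notin\sigma}\frac{da_x}{a_x}
\]
on $\Gamma_{h_U}$. Then $|I_{h_U}(f\varphi)|\to(2\pi)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
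Let $U$ and $V$ be rectifications of $T$, with $U$ tight at $x$. Put $n=\rk x$, and delete all labels greater than $n$ from the three tableaux. If $V$ is not tight at $x$, then its shape $\sigma$ now omits $x$. By Proposition~\ref{prop:tight} and Theorem~\ref{thm:invariance},
\[
p_\sigma\circ u_n\in\fb_{x,0}\subseteq\fa(U)=\fa(T)=\fa(V).
\]
This contradicts Proposition~\ref{prop:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:URT}]
Let $U=M_\lambda$ and $V$ be rectifications of $T$. Slides preserve the set of labels, and we show $U=V$ by induction on the largest label $k$. By Theorem~\ref{thm:tight}, it is enough to show that $V$ is tight at every element of its shape. This is clear for $k\le1$, so let $k\ge2$. By induction, $V_{\le k-1}=U_{\le k-1}=M_\kappa$ for some $\kappa$.

Let $U'$ and $V'$ be obtained by sliding $U_{>1}$ and $V_{>1}$ into the elements labeled $1$. The two slides agree until the swap with label $k$. Since $\rk$ rises by one along covers, at that moment the dots occupy exactly the maximal elements of $\kappa$, and every other $x\in\kappa$ has label $\rk x+1$. In $U$, each element labeled $k$ has rank $k$, so its label moves to elements of rank $k-1$. Hence the shape of $U'$ lies in $\kappa$, and $U'(x)=\rk x+1$ throughout. Both $U'$ and $V'$ are rectifications of $T_{>1}$. After lowering all labels by one, induction gives $V'=U'$.

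Suppose $V(y)=k$ with $\rk y<k$. In the last swap, this label either stays at $y\notin\kappa$ or moves to an element of rank at most $k-2$. Both outcomes contradict $V'=U'$.
\end{proof}

The next section needs the following extension of Proposition~\ref{prop:tight}.

\begin{corollary}\label{cor:window}
Let $V$ have shape $\cP$ and labels in $[n]$. If the rectifications of $V_{>k}$ are $k$-tight at $x$, then $\fb_{x,k}\subseteq\fa(V)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:tight} and Theorem~\ref{thm:invariance}, $\fb_{x,k}\subseteq\fa(V_{>k})$. To pass from $h_{V_{>k}}$ to $h_V$, take the elements $y$ with $V(y)\le k$ in decreasing order of label. Raise each one past the integers $1,\dots,V(y)-1$ and pin it at $V(y)$. By (C.1) and Lemma~\ref{lem:null}(2), used with heights $j-\frac13,\ j,\ j+\frac13$, this preserves nullity on $\widehat A$.
\end{proof}

\section{$K$-theoretic structure constants}\label{sec:K}

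In this section we prove Theorem~\ref{thm:LR}. Write $\cO_\lambda$ for the class $[\cO_{X_{w_\lambda}}]$, write $\cL$ for the class of $\cO(1)$, and let $\partial Y_\nu=Y_\nu\setminus C_\nu$ with its reduced structure. We use three standard facts, valid for every symmetrizable $G$.
\begin{enumerate}
\item[(K.1)] Each $Y_\nu$ is normal and Cohen-Macaulay \cite[Theorem~8.2.2]{Kum02}.
\item[(K.2)] Locally on $X$, the sheaf $\cO_{X_w}$ has a finite free resolution of length $\ell(w)$ \cite{KS09}, \cite[\S3]{Kum17}.
\item[(K.3)] In torus-equivariant $K$-theory, $\chi(Y_\nu,\cO_\lambda)$ is $1$ if $\lambda\subseteq\nu$ and $0$ otherwise. The coefficient of $\cO_\nu$ in a class $\xi$ is $\chi(\xi\otimes\cO_{Y_\nu}(-\partial Y_\nu))$ \cite[\S3]{BK17}.
\end{enumerate}
The last two are stated in these sources for $G/B_+$, and pass to $X$ along the locally trivial projection $G/B_+\to X$. For $\Lambda$-minuscule elements, all Chevalley multiplicities $\langle w_{\nu\setminus x}\Lambda,\alpha_{c(x)}^\vee\rangle$ equal $1$. So the coordinate of $v_\nu$ cuts out $\partial Y_\nu$, and $\cO_{Y_\nu}(-\partial Y_\nu)\cong\cO_{Y_\nu}(-1)$.

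We first reduce to the simply-laced group of Section~\ref{sec:cells}. We use the known principle that an equivariant Chevalley formula determines the whole product (compare \cite{KT03}).

\begin{lemma}\label{lem:reduce}
In the setting of Theorem~\ref{thm:LR}, the number $K_{u,v}^w$ depends only on the poset $\cP_m$ and on $\lambda,\mu,\nu$.
\end{lemma}
\begin{proof}
Work equivariantly for a one-parameter subgroup on which all simple roots have the same nonzero weight, and modulo the Schubert classes not below $m$. Linearize $\cL$ so that its fiber at $[v_\nu]$ has character $z^{|\nu|}$. Then $\cL\otimes\cO_{Y_\nu}(-\partial Y_\nu)=z^{|\nu|}\cO_{Y_\nu}$. By (K.3),
\[
\cL\cdot\cO_\lambda=\sum_{\nu\supseteq\lambda}z^{|\nu|}\cO_\nu .
\]
So the matrix of multiplication by $\cL$ depends only on the poset. The matrix $(Q_{\lambda\nu})$ of multiplication by $\cO_\mu$ commutes with it, has $Q_{\lambda\nu}=0$ unless $\lambda\subseteq\nu$, and has $Q_{\emptyset\nu}=\delta_{\mu\nu}$.

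These conditions determine the matrix. Indeed, let $Q$ be a nonzero difference of two solutions, and let $\nu$ be minimal with a nonzero column. Commutation gives
\[
(z^{|\nu|}-z^{|\lambda|})\,Q_{\lambda\nu}=\sum_{\lambda\subsetneq\kappa\subseteq\nu}z^{|\kappa|}Q_{\kappa\nu}\qquad(\lambda\subsetneq\nu).
\]
So for $\lambda\subseteq\nu$, the entry $Q_{\lambda\nu}$ is $Q_{\nu\nu}$ times a rational function that is positive for $z>1$. As $Q_{\emptyset\nu}=0$, the whole column vanishes, a contradiction. Now set $z=1$.
\end{proof}

We return to the setting of Section~\ref{sec:cells}, and write $K_{\lambda,\mu}^\nu$ for the structure constants. A {\bf standard monomial} of degree $r$ is a product $p_{\sigma_1}\cdots p_{\sigma_r}$ with $\sigma_1\subseteq\dots\subseteq\sigma_r$. We identify the $p_\sigma$ with the homogeneous coordinates on $Y$, where $p_\cP=1$ on $C$. Order monomials in $a$ lexicographically, with $a_{x_N}>\dots>a_{x_1}$. By Lemma~\ref{lem:coords}(2), the leading monomial of $p_\sigma$ is $a^{\cP\setminus\sigma}$. So taking leading exponents is a bijection from the standard monomials of degree $r$ to the weakly order-preserving maps $\cP\to\{0,\dots,r\}$.

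\begin{lemma}\label{lem:SMT}
The standard monomials form a basis of the homogeneous coordinate ring of $Y$. Those with $\sigma_1\not\supseteq\lambda$ span the ideal of $X_{w_\lambda}\cap Y$, and the scheme-theoretic intersection is cut out by the $p_\sigma$ with $\sigma\not\supseteq\lambda$.
\end{lemma}
\begin{proof}
Standard monomials of equal degree are independent, since their leading monomials differ. The degree $r$ part of the ring is dual to the Demazure module for $w_\cP$ and $r\Lambda$. By \cite{Lit94}, its dimension is the number of Lakshmibai-Seshadri paths of shape $r\Lambda$ with initial direction at most $w_\cP$. As the Chevalley multiplicities equal $1$, these paths are the multichains $\sigma_1\subseteq\dots\subseteq\sigma_r$. This proves the first assertion.

If $\sigma\not\supseteq\lambda$, then $p_\sigma$ vanishes on $X_{w_\lambda}$. Applying to $v_\lambda$ the factors of $v(a)$ indexed by $\cP\setminus\lambda$ gives points of $X_{w_\lambda}\cap Y$. On these points, the standard monomials of a given degree with $\sigma_1\supseteq\lambda$ are independent, again by their leading monomials. The remaining assertions follow.
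\end{proof}

Let $\omega_Y$ be the dualizing sheaf, and put $H_n=H^0(Y,\omega_Y(n+1))$. By (K.1), this is the space of regular $N$-forms on $C$ with poles of order at most $n+1$ along each component of $\partial Y$. For a tableau $V$ of shape $\cP$, the map $V-\rk$ is nonnegative and weakly order-preserving, and every such map arises from one $V$. Let $\theta_V$ be $\Omega$ times the standard monomial with leading exponent $V-\rk$. By Lemmas~\ref{lem:coords} and~\ref{lem:SMT}, the forms
\[
\theta_V=\Big(\prod_xa_x^{V(x)}+\text{lower terms}\Big)\bigwedge_x\frac{da_x}{a_x}
\]
are a basis of the regular $N$-forms on $C$. Let $N_\lambda^\nu(n)$ be the number of tableaux of shape $\nu$ with labels in $[n]$ that are tight at every element of $\lambda$.

\begin{lemma}\label{lem:forms}
The $\theta_V$ with labels in $[n]$ form a basis of $H_n$. For $n>N$, the subspace $\sum_{\sigma\not\supseteq\lambda}p_\sigma H_{n-1}$ has codimension $N_\lambda^\cP(n)$ in $H_n$.
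\end{lemma}
\begin{proof}
Let $x$ be maximal in $\cP$. The birational map $a\mapsto[v(a)]$ extends to the divisor $1/a_x=0$, and maps it onto a dense subset of $Y_{\cP\setminus x}$. Since $Y$ is normal, the two divisors define the same valuation. So a form $\varphi\bigwedge da_y/a_y$ has a pole of order $\deg_{a_x}\varphi+1$ along $Y_{\cP\setminus x}$. By Lemma~\ref{lem:coords}(2), $\deg_{a_x}p_\sigma$ is $0$ for $x\in\sigma$ and $1$ otherwise. Hence the pole of $\theta_V$ has order $V(x)+1$, and $\theta_V\in H_n$ when $V$ has labels in $[n]$. Conversely, the leading exponent $V$ of a nonzero element of $H_n$ satisfies $V(x)\le n$ for all maximal $x$. Subtracting a multiple of $\theta_V$ and repeating proves the first assertion.

Let $\sigma$ be the order ideal of elements at which $V$ is tight. Then $\theta_V=p_\sigma\theta_{V'}$, where $V'$ is obtained by lowering the labels outside $\sigma$ by one. If $V$ has labels in $[n]$ and $n>N$, then $V'$ has labels in $[n-1]$. So $\theta_V$ lies in the subspace unless $V$ is tight on $\lambda$. The remaining $\theta_V$ are independent modulo the subspace by Lemma~\ref{lem:SMT}.
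\end{proof}

Let $K$ be the Grothendieck ring of vector bundles on $Y$, modulo the classes $\xi$ with $\chi(Y_\nu,\xi)=0$ for all $\nu$. The sheaves $\cO_{Y_\nu}$ generate the Grothendieck group of coherent sheaves, so such a $\xi$ has $\chi(\xi\otimes\mathcal F)=0$ for all coherent $\mathcal F$. These classes therefore form an ideal. It is stable under the duality $\xi\mapsto\xi^*$, because Serre duality gives
\begin{equation}\label{eq:serre}
\chi(Y_\nu,\xi^*)=(-1)^{|\nu|}\chi(\omega_{Y_\nu}\otimes\xi).
\end{equation}
By (K.2) and (K.3), the $\cO_\lambda$ restrict to a basis of $K$, with structure constants $K_{\lambda,\mu}^\nu$. Hence the classes $\cO'_\lambda=(-1)^{|\lambda|}\cO_\lambda^*$ form a basis with structure constants
\[
c_{\lambda,\mu}^\nu=(-1)^{|\nu|-|\lambda|-|\mu|}K_{\lambda,\mu}^\nu .
\]
By (K.3) and \eqref{eq:serre}, the coefficient of $\cO'_\nu$ in $\xi$ is $[\xi]_\nu=\chi(\omega_{Y_\nu}(1)\otimes\xi)$.

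\begin{lemma}\label{lem:codim}
Given $\lambda$ and $\mu$, there is a finite product $u$ of elements $E_i(t)$ such that, for all large $n$, the number $[\cO_\lambda\cO_\mu\cL^n]_\cP$ is the codimension in $H_n$ of
\[
\sum_{\sigma\not\supseteq\lambda}p_\sigma H_{n-1}+\sum_{\sigma\not\supseteq\mu}(p_\sigma\circ u)H_{n-1}.
\]
\end{lemma}
\begin{proof}
The $E_i(t)$ generate the image in $\mathrm{GL}(\VV)$ of the unipotent radical of $B_+$. This algebraic group acts transitively on each cell $C_\nu$. A nonempty intersection $X_{w_\lambda}\cap C_\nu$ has codimension $|\lambda|$ in $C_\nu$, and likewise for $\mu$. By Kleiman's theorem on each cell, for general $u$ the set $X_{w_\lambda}\cap u^{-1}X_{w_\mu}\cap Y$ has codimension at least $|\lambda|+|\mu|$ in $Y$.

Tensor the local resolutions (K.2) for $X_{w_\lambda}$ and $u^{-1}X_{w_\mu}$ with each other and with the Cohen-Macaulay sheaf $\omega_Y$. The resulting complex has length $|\lambda|+|\mu|$ and is exact off that set. By the acyclicity lemma \cite{PS73}, used as in \cite{Kum17}, it has no higher homology. Also $u^*\cO_\mu=\cO_\mu$ in $K$, since $u$ preserves every $Y_\nu$. So $[\cO_\lambda\cO_\mu\cL^n]_\cP$ is the Euler characteristic of the restriction of $\omega_Y(n+1)$ to the scheme-theoretic intersection. Lemma~\ref{lem:SMT} and Serre vanishing finish the proof.
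\end{proof}

Everything above applies with an order ideal $\nu$ in place of $\cP$; the case $\nu=\emptyset$ is trivial. Lemmas~\ref{lem:forms} and~\ref{lem:codim}, with $\mu=\emptyset$, thus give
\begin{equation}\label{eq:pieri}
\cO_\lambda\cL^n=\sum_\nu N_\lambda^\nu(n)\,\cO'_\nu\qquad\text{for all large }n.
\end{equation}
The integrals of Section~\ref{sec:integrals} bound products of these classes from below.

\begin{proposition}\label{prop:bound}
Let $n_1,n_2$ be large and put $n=n_1+n_2$. Let $\mathcal T$ be the set of tableaux $V$ of shape $\nu$ with labels in $[n]$ such that $V$ is tight on $\lambda$ and the rectifications of $V_{>n_1}$ are $n_1$-tight on $\mu$. Then
\[
[\cO_\lambda\cO_\mu\cL^n]_\nu\ge|\mathcal T|,
\]
with equality when $\lambda=\mu=\emptyset$.
\end{proposition}
\begin{proof}
The equality is \eqref{eq:pieri}. Both sides vanish unless $\lambda,\mu\subseteq\nu$, so we may assume $\nu=\cP$. For arbitrary parameters $t=(t_{i,r})$, consider the subspace
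\[
J(t)=\sum_{x\in\lambda}\ \sum_{\sigma\not\ni x}(p_\sigma\circ u_{\rk x})H_{n-1}+\sum_{x\in\mu}\ \sum_{\sigma\not\ni x}(p_\sigma\circ u_{2n_1+\rk x})H_{n-1}\subseteq H_n .
\]

First let $q$ be large and let $t$ satisfy \eqref{eq:t}. Each tableau $V$ of shape $\cP$ with labels in $[n]$ gives a functional $\ell_V(\theta)=I_{h_V}(\theta/\Omega)$ on $H_n$. We show that these functionals are independent. On $\Gamma_{h_V}$ we have $a_x=q^{2V(x)-\rk x}b_{x,V(x)}$. By Lemma~\ref{lem:approx}, $D_1\cdots D_n$ is there $\approx\prod_x(b_{x,V(x)}-1)$ times a monomial in the $b_{x,V(x)}$ and a constant depending on $V$ and $q$. Taking residues gives
\[
\ell_V(\theta_{V'})\approx k_V\,q^{2\langle V,V'\rangle-\langle\rk,V'\rangle},
\]
where $k_V\ne0$ does not depend on $V'$ and $\langle\,,\rangle$ is the standard inner product on $\mathbb R^\cP$. After rescaling rows and columns, the entries are $\approx q^{-\|V-V'\|^2}$. This matrix tends to the identity, which proves independence.

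By Corollary~\ref{cor:window}, with $k=0$ and $k=n_1$, the functional $\ell_V$ vanishes on $J(t)$ for every $V\in\mathcal T$. So $\operatorname{codim}J(t)\ge|\mathcal T|$. This inequality is a Zariski closed condition on $t$, and it holds on the nonempty Euclidean open set \eqref{eq:t}. It therefore holds for every $t$.

Take $u$ from Lemma~\ref{lem:codim}. As $n_1$ is large, we can choose $t$ with $u_{2n_1}=u$ and with $t_{i,r}=0$ unless $N<r\le2n_1$. Then $u_{\rk x}=1$ and $u_{2n_1+\rk x}=u$ for all $x$. So $J(t)$ is the subspace in Lemma~\ref{lem:codim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
By Lemma~\ref{lem:reduce}, we may work in the setting of Section~\ref{sec:cells}. Fix $\nu$. Let $r_{\tau,\sigma}^\nu$ be the number of tableaux of shape $\nu/\tau$ that rectify to $M_\sigma$; it is $0$ if $\tau\not\subseteq\nu$.

We count the set $\mathcal T$ of Proposition~\ref{prop:bound}. There are $N_\lambda^\sigma(n_1)$ choices of $V_{\le n_1}$ with a given shape $\sigma$. Infusion sends $(M_\sigma,V_{>n_1})$ to a pair $(U,S')$. Here $U$ has some straight shape $\tau$, has labels in $\{n_1+1,\dots,n\}$ and is $n_1$-tight on $\mu$, while $S'$ has shape $\nu/\tau$ and rectifies to $M_\sigma$. Conversely, by Theorem~\ref{thm:URT}, infusion sends any such pair to a pair whose first entry is $M_\sigma$. By Theorem~\ref{thm:tight}, its second entry is a valid choice of $V_{>n_1}$. Hence
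\[
|\mathcal T|=\sum_{\sigma,\tau}N_\lambda^\sigma(n_1)\,N_\mu^\tau(n_2)\,r_{\tau,\sigma}^\nu .
\]
Put $d_{\sigma,\tau}=c_{\sigma,\tau}^\nu-r_{\tau,\sigma}^\nu$, and expand $(\cO_\lambda\cL^{n_1})(\cO_\mu\cL^{n_2})$ by \eqref{eq:pieri}. Proposition~\ref{prop:bound} becomes
\begin{equation}\label{eq:ineq}
\sum_{\sigma,\tau}N_\lambda^\sigma(n_1)\,N_\mu^\tau(n_2)\,d_{\sigma,\tau}\ge0
\end{equation}
for all $\lambda,\mu$ and all large $n_1,n_2$, with equality when $\lambda=\mu=\emptyset$.

Suppose some $d_{\sigma,\tau}$ is nonzero, and let $s$ be the largest value of $|\sigma|+|\tau|$ among such pairs. We have $N_\lambda^\sigma(n_1)=0$ unless $\lambda\subseteq\sigma$, and $N_\lambda^\lambda(n_1)=1$. So whenever $|\lambda|+|\mu|=s$, inequality \eqref{eq:ineq} says that $d_{\lambda,\mu}\ge0$. On the other hand, $N_\emptyset^\sigma(n_1)$ is a polynomial in $n_1$ of degree $|\sigma|$ with positive leading coefficient. For $\lambda=\mu=\emptyset$, the left side of \eqref{eq:ineq} is thus a polynomial in $n_1,n_2$ whose part of total degree $s$ is nonzero. But it vanishes for all large $n_1,n_2$, a contradiction.

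Therefore $c_{\lambda,\mu}^\nu=c_{\mu,\lambda}^\nu=r_{\lambda,\mu}^\nu$, which is the assertion of the theorem.
\end{proof}

\end{document}
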